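\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{conjectureDF}{Di Gennaro--Franco Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\nA}{\mathbf{A}}
\newcommand{\nC}{\mathbf{C}}
\newcommand{\nN}{\mathbf{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\title{The speciality theorem for curves of arbitrary codimension}
\author{Claude}
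\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H50, 14M10, 14F18}
\keywords{speciality index, flag condition, complete intersection, Halphen bound}

\begin{document}

\begin{abstract}
We extend the speciality theorem of Halphen and Gruson--Peskine from $\nP^3$ to all projective spaces, as conjectured by Di Gennaro--Franco. First, we bound the degree of a special line bundle on an integral curve in terms of the degrees of the varieties containing the curve. Second, we show that only complete intersections attain the bound. No numerical assumption on the degrees is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $C \subseteq \nP^r$ be an integral complex projective curve of degree $d$, where $r\geq 2$. Its \emph{speciality index} $e(C)$ is the largest integer $e$ with $H^1(C,\sO_C(e))\neq 0$. The speciality theorem of Gruson--Peskine \cite{GP}, which goes back to Halphen, says that a curve in $\nP^3$ lying on no surface of degree less than $s$ has $e(C)\leq d/s+s-4$, with equality only for complete intersections of type $(s,d/s)$.

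In higher codimension, one has to take varieties of every dimension into account. Let $s_1,\ldots,s_r$ be positive real numbers with $s_1=d$ and $s_r=1$. Following Chiantini--Ciliberto--Di Gennaro \cite{CCD1, CCD2}, we say that $C$ satisfies the \emph{flag condition} $(s_1,\ldots,s_r)$ if every irreducible variety of dimension $j$ containing $C$ has degree at least $s_j$.

\begin{conjectureDF}[{\cite[after Proposition 1]{DF1}}]
If $C\subseteq \nP^r$ satisfies the flag condition $(s_1,\ldots,s_r)$, then
$$
e(C)\leq \frac{s_1}{s_2}+\frac{s_2}{s_3}+\cdots+\frac{s_{r-1}}{s_r}-r-1,
$$
and equality holds only when $C$ is a complete intersection.
\end{conjectureDF}

For $r\geq 4$, the known cases require extra hypotheses. When $r=4$ and $s_1\gg s_2$, the inequality follows from \cite{CCD1} and \cite{D}. When $r=5$, Di Gennaro--Franco \cite{DF1} proved the conjecture for integers $s_j$ with $s_1>\frac23 s_2^4$, $s_2>\frac23s_3^4$, and $s_3>408(s_4+1)^3$; see \cite{DF2} for curves on Noether--Lefschetz general fourfolds. For arbitrary $r$ and $s_1\gg s_2\gg\cdots\gg s_{r-1}$, they obtained the inequality with $3/4$ added to the right-hand side.

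We prove the whole conjecture, and we allow any line bundle in place of $\sO_C(e)$.

\begin{theorem}\label{thm:bound}
Assume that $C\subseteq\nP^r$ satisfies the flag condition $(s_1,\ldots,s_r)$. If $L$ is a line bundle on $C$ with $H^1(C,L)\neq 0$, then
$$
\deg L\leq d\left(\frac{s_1}{s_2}+\frac{s_2}{s_3}+\cdots+\frac{s_{r-1}}{s_r}-r-1\right).
$$
\end{theorem}

Write $L=\sO_C(k)(-\Gamma)$ for a finite set $\Gamma$. By Nadel vanishing, it is enough to find a divisor of small degree that has $C$ as a log canonical center and is not log canonical at any point of $\Gamma$. We cut down centers and track a deficit, as Angehrn--Siu \cite{AS} and Helmke \cite{Helmke} do. The intermediate centers may be singular along $C$, and their multiplicities would ruin the sharp constant. We therefore work with all divisors of basis type \cite{FO} at once. The centers then do not depend on $\Gamma$, so the deficit can be estimated at general points of a center and specialized afterwards.

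\begin{theorem}\label{thm:equality}
Equality holds in Theorem \ref{thm:bound} if and only if $C\subseteq \nP^r$ is a complete intersection of type $(s_1/s_2,\ldots,s_{r-1}/s_r)$ and $L\cong\omega_C$.
\end{theorem}

Here we minimize the sum of a log discrepancy and the logarithm of an exponential sum of vanishing orders. In the extremal case, this bounds the average degree needed to prescribe a jet along $\Gamma$. Frobenius powers then show that $\Gamma$ has the Hilbert series of a complete intersection, from which we read off the equations of $C$. Minimizing such a functional, and testing a minimizing valuation at general points of its center, are ideas from the proof of Fujita's freeness conjecture \cite{OpenAI}, although we use no result of that paper. The Frobenius limit is a form of Trivedi's Hilbert--Kunz density function \cite{Trivedi} (see also \cite{Muk}).

\medskip

The two theorems give a Halphen bound for the sectional genus in every dimension and codimension.

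\begin{corollary}\label{cor:genus}
Let $X\subsetneq\nP^r$ be a smooth projective variety of dimension $n\geq 1$ and degree $d=s_n$ with hyperplane class $H$. Suppose that every irreducible variety of dimension $j$ containing $X$ has degree at least $s_j>0$, where $s_r=1$. Then
$$
K_X\cdot H^{n-1}\leq d\left(\frac{s_n}{s_{n+1}}+\cdots+\frac{s_{r-1}}{s_r}-r-1\right),
$$
with equality if and only if $X$ is a complete intersection of type $(s_n/s_{n+1},\ldots,s_{r-1}/s_r)$.
\end{corollary}

Section \ref{sec:val} contains the facts about valuations that we need. Theorem \ref{thm:bound} is proved in Section \ref{sec:proof1}. Theorem \ref{thm:equality} and the corollary are proved in Section \ref{sec:proof2}.

\section{Valuations and weighted linear systems}\label{sec:val}

\noindent Fix an affine chart $\nA^r\subseteq\nP^r$ meeting $C$. Let $R=\nC[x_1,\ldots,x_r]$, and let $R_m$ be the space of polynomials of degree at most $m$. For a subvariety $Z$, let $h_Z(m)$ be the dimension of the image of $R_m$ in $\nC[Z]$. We denote the generic point of $C$ by $\xi$. Recall that a variety of degree $s$ is an intersection of cones of degree at most $s$, obtained from general projections. Our references for valuations and multiplier ideals are \cite{JM} and \cite[Chapter 9]{positivity}.

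\subsection{Adding valuations}
A \emph{valuation} means a quasi-monomial real valuation $v$, possibly trivial, that is nonnegative on $R$. We write $A(v)$ for its log discrepancy and $Z(v)\subseteq\nA^r$ for the closure of its center. We say that $v$ \emph{passes through} a scheme point $z$ if $z\in Z(v)$. For nonzero $f_1,\ldots,f_n\in\sO_z$ and real numbers $w_1,\ldots,w_n\geq 0$, put
$$
\lct_z(f;w):=\inf\{A(u)\mid z\in Z(u)\text{ and }u(f_i)\geq w_i\text{ for all }i\}.
$$
If finite, the infimum is attained by a monomial valuation on a log resolution of the $f_i$. When $w\neq0$ is rational and $m$ is sufficiently divisible, it equals $m$ times the log canonical threshold at $z$ of the ideal $\mathfrak q=(f_i^{m/w_i}\mid w_i>0)$. Being monotone and homogeneous in $w$, it is in general the supremum of $\lct_z(f;w')$ over rational $w'\leq w$. We use two standard facts.\\[3pt]
\indent $(a)$ The condition $\lct_z(f;w)\leq c$ is closed when the closed point $z$ and the polynomials $f_i$ vary algebraically. This is the semicontinuity of log canonical thresholds.\\[3pt]
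\indent $(b)$ For $n$-tuples $f$ of polynomials of bounded degree, one can choose log resolutions so that there are only finitely many possibilities for the numbers $A(\ord_E)$ and $\ord_E(f_i)$ attached to the boundary components $E$, and for the list of strata whose images contain $C$. This follows from resolution in families and noetherian induction.

\medskip

The next lemma is a finite version of \cite[Theorem 3.11]{XZ}, with essentially the same proof.

\begin{lemma}\label{lem:sum}
Let $v,v'$ be valuations through $z$, and let $f_1,\ldots,f_n\in\sO_z$ be nonzero. There is a valuation $u$ through $z$ with $A(u)\leq A(v)+A(v')$ and $u(f_i)\geq v(f_i)+v'(f_i)$ for all $i$.
\end{lemma}

\begin{proof}
Discard the $f_i$ with $v(f_i)+v'(f_i)=0$. Take rational numbers $0<w_i\leq v(f_i)+v'(f_i)$, and let $m$ and $\mathfrak q$ be as above. The summation formula (\cite{Takagi}, \cite[Corollary 2]{JowMiller}) states that
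$$
\sJ(\mathfrak q^{c})=\sum_{c_1+\cdots+c_n=c}\sJ\Big(\sum_i \frac{mc_i}{w_i}\operatorname{div}f_i\Big).
$$
If $c<\lct_z(\mathfrak q)$, then one summand is trivial at $z$. The corresponding divisor $D$ is klt at $z$, so $A(v)+A(v')\geq v(D)+v'(D)\geq mc$. Hence $\lct_z(f;w)\leq A(v)+A(v')$ for every such $w$.
\end{proof}

For valuations $u,v$ through $z$, we write $u^v(f)\geq b$ if $f=f'+f''$ in $\sO_z$ with $u(f')\geq b$ and $v(f'')>v(f)$.

\begin{lemma}\label{lem:absorb}
Suppose that $u^v(f_i)\geq b_i$ for $1\leq i\leq n$. For every $T\gg0$, there is a valuation $u'$ through $z$ with $A(u')\leq A(u)+TA(v)$ and $u'(f_i)\geq b_i+Tv(f_i)$ for all $i$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:sum} to $u$, $Tv$, and the nonzero functions among the $f_i'$ and $f_i''$. We have $v(f_i')=v(f_i)$, and $Tv(f_i'')\geq b_i+Tv(f_i)$ for $T\gg 0$.
\end{proof}

\subsection{Weighted linear systems}
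We view a filtration of a finite-dimensional vector space as a function $\cF$ whose superlevel sets are subspaces. Examples on a subspace of $R$ are $-\deg$, a valuation, and the minimum of finitely many valuations. A basis is \emph{adapted} to $\cF$ if it contains a basis of every superlevel set. Adapted bases maximize the sum of the values of $\cF$, and of any increasing function of $\cF$. Any two filtrations have a common adapted basis (cf. \cite{AZ}). In particular, $\cF$ and the filtration that it induces on the graded space of another filtration have the same values, counted with multiplicity.

A \emph{system} is a finite formal sum $\cW=\sum a_iW_i$, where $a_i\geq0$ and the $W_i\subseteq R$ are finite-dimensional subspaces. Put
$$
S_\cW(\cF):=\sum_i a_i\sum_{f\in B_i}\cF(f)\quad\text{and}\quad\deg\cW:=-S_\cW(-\deg),
$$
where $B_i$ is a basis of $W_i$ adapted to $\cF$. We call $\cW$ \emph{log canonical} if $S_\cW(v)\leq A(v)$ for every valuation $v$ through $\xi$. In that case, a valuation $v$ through $\xi$ with $S_\cW(v)=A(v)$ is a \emph{place} of $\cW$, and $Z(v)$ is a \emph{center} of $\cW$.

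\begin{lemma}\label{lem:divisible}
Let $v$ be a place of a log canonical system $\sum a_iW_i$, let $B_i$ be bases adapted to $v$, and let $0\neq F\in R$ vanish on $C$. If each $f\in B_i$ has the form $F^{b_f}f'+f''$ in $R$ with $v(f'')>v(f)$, then $\sum_i a_i\sum_{f\in B_i}b_f\leq 1$.
\end{lemma}

\begin{proof}
Let $u$ be the order of vanishing along a component of $\{F=0\}$ containing $C$. Then $A(u)=1$ and $u^v(f)\geq b_f$. Test log canonicity on the valuation given by Lemma \ref{lem:absorb}.
\end{proof}

We will also use the following count. Take $N$ smooth points of a $j$-dimensional variety $Z$, local coordinates at each of them, and a monomial order on $\nN^j$ refining a positive weight. The \emph{exponent} of a function at a point is the least exponent in its Taylor series. Filter a finite-dimensional subspace of $\nC[Z]$ by the least of the $N$ exponents. Then
\begin{equation}\label{eq:count}
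\text{each $\alpha\in\nN^j$ occurs at most $N$ times on an adapted basis,}
\end{equation}
because the $N$ Taylor coefficients of index $\alpha$ embed the graded piece into $\nC^N$.

\section{Proof of Theorem \ref{thm:bound}}\label{sec:proof1}

\noindent Put $\lambda_j:=s_{j-1}/s_j$ for $2\leq j\leq r$, and $t:=\lambda_2+\cdots+\lambda_r$. Sorting the $\lambda_j$ in decreasing order preserves $t$ and can only lower $s_j=d/(\lambda_2\cdots\lambda_j)$. For both theorems, we may thus assume that $\lambda_2\geq\cdots\geq\lambda_r$.

For $k\gg0$, a general $\Gamma\in|\sO_C(k)\otimes L^{-1}|$ consists of $N=kd-\deg L$ distinct smooth points of $C\cap\nA^r$. Put
$$
\lambda_1:=N/d\quad\text{and}\quad\tau:=k+r+1.
$$
We take $k$ so large that $\lambda_1\geq\lambda_2$. Our goal is the inequality $\tau\leq\lambda_1+\cdots+\lambda_r$, and the flag condition becomes
\begin{equation}\label{eq:flag}
\lambda_1\cdots\lambda_j\deg Z\geq N\quad\text{for every irreducible $Z\supseteq C$ of dimension $j$.}
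\end{equation}

Let the linear coordinates $x_1,\ldots,x_r$ be general. In particular, $x_1$ is a local coordinate of $C$ at each point of $\Gamma$. For a tuple of valuations $\bu=(u_1,\ldots,u_N)$, put $A(\bu):=\max_pA(u_p)$ and $\bu(f):=\min_pu_p(f)$. The \emph{deficit} of a system $\cW$ at $\bz=(z_1,\ldots,z_N)\in(\nA^r)^N$ is
$$
\delta(\cW,\bz):=\inf\{A(\bu)-S_\cW(\bu)\mid u_p(x_i-x_i(z_p))\geq\lambda_i\text{ for all }i,p\},
$$
which may be $-\infty$.

\begin{lemma}\label{lem:special}
Let $Z\subseteq\nA^r$ be an irreducible subvariety. If $\delta(\cW,\bz)\leq b$ for very general $\bz\in Z^N$, then the same holds for every $\bz\in Z^N$.
\end{lemma}

\begin{proof}
Fix $b'>b$. Choose a rational number $c$ and rational numbers $w_{i1}\geq w_{i2}\geq\cdots\geq0$ with $c-\sum a_iw_{il}<b'$. Consider the points $\bz$ and the bases $(f_{il})_l$ of the $W_i$ for which some $\bu$ as in the definition of the deficit has $A(\bu)\leq c$ and $\bu(f_{il})\geq w_{il}$. This condition is closed by $(a)$, and it depends only on the complete flags spanned by the bases. As flag varieties are proper, its image in $Z^N$ is closed. The locus where $\delta(\cW,\bz)<b'$ is the union of these countably many closed sets, so one of them is $Z^N$.
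\end{proof}

\begin{lemma}\label{lem:nadel}
Let $\cW=\sum a_iW_i$ be a log canonical system with a place $v$ such that $Z(v)=C$, and let $B_i$ be bases adapted to $v$ and to the degree. Let $\bu=(u_y)_{y\in\Gamma}$ satisfy $Z(u_y)=\{y\}$ and $u_y(x_1-x_1(y))\geq\lambda_1$. Suppose that $u_y^v(f)\geq b_f$ for all $y$ and all $f\in B_i$. If $\deg\cW<\tau$, then
$$
\tau\leq\deg\cW+A(\bu)-\sum_ia_i\sum_{f\in B_i}b_f.
$$
\end{lemma}

\begin{proof}
Otherwise there is $b>0$ with $A(\bu)-\sum a_i\sum b_f<b<\tau-\deg\cW$. Since $h_C(n)=dn+O(1)$, for $m\gg0$ there is a polynomial $G$ of degree at most $m\lambda_1+O(1)$ whose restriction to $C$ is nonzero and vanishes on $m\Gamma$. Then $u_y^v(G)\geq m\lambda_1$. Let $D$ be the closure in $\nP^r$ of
$$
\sum_ia_i\sum_{f\in B_i}\operatorname{div}f+\frac{b}{m\lambda_1}\operatorname{div}G.
$$
We have $\deg D<\tau$, the pair $(\nP^r,D)$ is log canonical at $\xi$, and $v(D)=A(v)$. By Lemma \ref{lem:absorb}, the pair is not log canonical at any point of $\Gamma$.

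For $0<\eps\ll\eps'\ll1$, consider the multiplier ideals
$$
\sJ_1:=\sJ((1-\eps)D)\supseteq\sJ_2:=\sJ((1-\eps)D\cdot\sI_C^{\eps'}).
$$
The ideal $\sJ_1$ is trivial at $\xi$ and is contained in $\sI_\Gamma$, while $\sJ_2\subseteq\sI_C$. Thus $Q:=\sJ_1/\sJ_2$ is supported on $C$ and admits a map to $\sO_C(-\Gamma)$ with cokernel of finite length. Nadel vanishing gives $H^1(\sJ_1(k))=H^2(\sJ_2(k))=0$, so $H^1(Q(k))=0$. As $H^1$ is right exact on sheaves supported on $C$, we obtain $H^1(C,L)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $\cW$ be a log canonical system with a center $Z$ of dimension $j$, and assume that $\deg\cW+2rd(j-1)<\tau$. Suppose that, in general coordinates, $\delta(\cW,\bz)\leq b$ for very general $\bz\in Z^N$. Then $\tau\leq\deg\cW+b$.
\end{proposition}

\begin{proof}
Write $\cW=\sum a_iW_i$, and let $v$ be a place with $Z(v)=Z$. We use induction on $j$.

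Suppose that $j=1$. Then $\delta(\cW,\Gamma)\leq b$ by Lemma \ref{lem:special}. Take any $\bu$ as in the definition of $\delta(\cW,\Gamma)$. In each graded piece of $W_i$ for $v$, choose a basis adapted to the filtrations induced by $\bu$ and by the degree, and lift its elements to polynomials of least degree in $W_i$. This gives a basis $B_i$ adapted to $v$ and to the degree. If $b_f$ is the induced value of $\bu$ on the class of $f$, then $u_y^v(f)\geq b_f$ and $\sum a_i\sum b_f=S_\cW(\bu)$. Now apply Lemma \ref{lem:nadel}.

Suppose that $j\geq2$, and fix $\eta>0$. For $m\gg0$, lift a degree-adapted basis of the image of $R_m$ in $\nC[Z]$ to polynomials of least degree, and let $W$ be their span. Then $v$ is zero on $W\setminus\{0\}$, and
$$
\deg W\sim\frac{j}{j+1}mh_Z(m)\quad\text{as $m\to\infty$}.
$$
We add to $\cW$ as large a multiple of $W$ as possible.

\medskip

\noindent\emph{The degree.} Take $F\in R_d$ vanishing on $C$ but not on $Z$, and filter $W$ by divisibility by powers of $F$ in $\nC[Z]$. The values on an adapted basis add up to at least
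$$
\sum_{i\geq1}h_Z(m-id)\sim\frac{mh_Z(m)}{(j+1)d}.
$$
If $\cW+aW$ is log canonical, then $v$ is a place of it, and Lemma \ref{lem:divisible} gives $a\deg W\leq2rd$. Let $a\geq0$ be the largest number for which $\cW':=\cW+aW$ is log canonical.

\medskip

\noindent\emph{The center.} By $(b)$, the log canonicity of $\cW+aW$ amounts to finitely many linear inequalities in $a$. So $\cW'$ has a place $v'$ with $v'(f_0)>0$ for some nonzero $f_0\in W$. Apply Lemma \ref{lem:sum} at $\xi$ to $v$ and $v'$, taking as functions $f_0$, generators of $I_Z$, and bases of $W$ and the $W_i$ adapted to both valuations. We get a valuation $u$ with
$$
S_{\cW'}(u)\geq S_{\cW'}(v)+S_{\cW'}(v')=A(v)+A(v')\geq A(u).
$$
Hence $Z':=Z(u)$ is a center of $\cW'$, and $C\subseteq Z'\subseteq Z\cap\{f_0=0\}\subsetneq Z$.

\medskip

\noindent\emph{The deficit.} Let $\bz\in Z^N$ be very general, so that $x_1,\ldots,x_j$ give local coordinates of $Z$ at each $z_p$. Give them the weights $\lambda_1,\ldots,\lambda_j$. For $f\in W$, let $b_f$ be the least weighted order of $f|_Z$ at the points $z_p$, and let $B$ be a basis adapted to this filtration. By \eqref{eq:count} and \eqref{eq:flag}, for $0\leq\theta\leq1$ the number of $f\in B$ with $b_f<\theta m$ is at most
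$$
\frac{N(\theta m)^j}{j!\lambda_1\cdots\lambda_j}+o(m^j)\leq(\theta^j+o(1))h_Z(m).
$$
Integrating over $\theta$, we find $\sum_{f\in B}b_f\geq(1-\eta)\deg W$ once $m$ is large. The required size of $m$ depends neither on $\bz$ nor on the coordinates.

Let $\bu$ be as in the definition of $\delta(\cW,\bz)$. Then $u_p^v(f)\geq b_f$ for $f\in B$. Apply Lemma \ref{lem:absorb} at every $z_p$, with the same $T$, to $B$, to the functions $x_i-x_i(z_p)$, and to bases of the $W_i$ adapted to $v$ and $\bu$. Since $A(v)=S_\cW(v)$, the terms involving $T$ cancel, and the resulting tuple satisfies
$$
A(\bu')-S_{\cW'}(\bu')\leq A(\bu)-S_\cW(\bu)-(1-\eta)a\deg W.
$$
Thus $\delta(\cW',\bz)\leq b-(1-\eta)a\deg W$. By Lemma \ref{lem:special}, this holds on all of $Z^N$, and in particular on $(Z')^N$.

\medskip

By induction, $\tau\leq\deg\cW'+b-(1-\eta)a\deg W\leq\deg\cW+b+2rd\eta$. Finally, let $\eta\to0$.
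\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Take $k$ with $\tau>2r^2d$. The zero system is log canonical, and the trivial valuation is a place with center $\nA^r$. The monomial valuations with weights $\lambda_1,\ldots,\lambda_r$ show that its deficit is at most $\lambda_1+t$. Proposition \ref{prop:cut} gives $k+r+1\leq\lambda_1+t$, so $\deg L=d(k-\lambda_1)\leq d(t-r-1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:equality}}\label{sec:proof2}

\noindent We keep the notation of Section \ref{sec:proof1} and assume that $\deg L=d(t-r-1)$. Thus $\tau=\lambda_1+t$ for every $k\gg0$.

\subsection{Exponential weights}
Let $\eps>0$ and $M:=\lfloor\eps^{-2}\rfloor$. In this subsection, $o(1)$ refers to $\eps\to0$. For a filtration $\cF$ on $R_M$ and $\beta\geq0$, put
$$
P(\cF,\beta):=\log\Big(\eps^r\sum_{f\in B}e^{-\eps(\beta\deg f+\cF(f))}\Big),
$$
where $B$ is a basis adapted to $\cF$ and to the degree. Set $\rho:=e^{-\eps\beta}$, $c_m:=\rho^m-\rho^{m+1}$ for $m<M$, and $c_M:=\rho^M$. The sum above equals $\sum_mc_m\sum_{f\in B\cap R_m}e^{-\eps\cF(f)}$. Hence replacing $B$ by any other degree-adapted basis can only increase it. Note that $P(0,\beta)=-r\log\beta+o(1)$ for $\beta>0$. Define
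$$
g(\beta):=\min\{A(v)+P(v,\beta)\mid \xi\in Z(v)\}.
$$
The minimum exists: by $(b)$, we are minimizing continuous functions on finitely many cones of monomial valuations, and $P(v,\beta)\geq r\log\eps$ because $B$ contains a constant.

Fix a minimizer $v$ and a basis $B$ adapted to $v$ and to the degree. Put
$$
\Sigma:=\sum_{f\in B}\rho^{\deg f}e^{-\eps v(f)}\geq1,\qquad \pi_f:=\frac{\rho^{\deg f}e^{-\eps v(f)}}{\Sigma},\qquad\langle b\rangle:=\eps\sum_{f\in B}\pi_fb(f)
$$
for a function $b$ on $B$. Let $W_{m,\sigma}$ be the span of the $f\in B$ with $\deg f\leq m$ and $v(f)=\sigma$, and define
$$
\cW_\beta:=\sum_{m\leq M}\sum_\sigma\frac{\eps c_me^{-\eps\sigma}}{\Sigma}W_{m,\sigma}.
$$
Then $\deg\cW_\beta=\langle\deg\rangle$. We may replace $B$ by any union of degree-adapted bases of the spaces $W_{M,\sigma}$ without changing $\cW_\beta$. Neither $g$ nor $\cW_\beta$ depends on $k$ or $\Gamma$.

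\begin{lemma}\label{lem:gibbs}
The system $\cW_\beta$ is log canonical, and $v$ is a place of it. The function $g$ is Lipschitz, and $g'(\beta)=-\deg\cW_\beta$ wherever $g$ is differentiable.
\end{lemma}

\begin{proof}
Given $u$ through $\xi$, choose the bases of the $W_{M,\sigma}$ to be adapted to $u$ as well, so that $S_{\cW_\beta}(u)=\langle u\rangle$. Lemma \ref{lem:sum} for $v$ and $\theta u$, together with the minimality of $v$, gives
$$
0\leq\theta A(u)+\log\sum_f\pi_fe^{-\eps\theta u(f)}\quad\text{for $\theta\geq0$}.
$$
Differentiating at $\theta=0$, we get $\langle u\rangle\leq A(u)$. For $u=v$, the inequality holds for all $\theta>-1$ by comparison with $(1+\theta)v$, so $\langle v\rangle=A(v)$. Finally, $g$ is a minimum of $\eps M$-Lipschitz functions, and $g(\beta+\theta)\leq g(\beta)+\log\sum\pi_fe^{-\eps\theta\deg f}$ for small $\theta$ of either sign.
\end{proof}

\begin{lemma}\label{lem:credit}
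Let $Z:=Z(v)$ and $j:=\dim Z$. We have the following:\\[3pt]
$(1)$ If $0<\beta<1/d$ is fixed and $\eps$ is small, then $Z=C$.\\[3pt]
$(2)$ Fix $k$. In general coordinates and for very general $\bz\in Z^N$,
$$
\delta(\cW_\beta,\bz)\leq\lambda_1+\cdots+\lambda_j-j/\beta+o(1),
$$
uniformly for $\beta$ in a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
The quotient $G_\sigma:=\{f\in R\mid v(f)\geq\sigma\}/\{f\in R\mid v(f)>\sigma\}$ is a finitely generated torsion-free $\nC[Z]$-module. Let $G_{m,\sigma}$ consist of the classes represented in $R_m$. For $m\leq M$, it is isomorphic to $W_{m,\sigma}$. Large degrees will be negligible, since $\Sigma\geq1$ and
\begin{equation}\label{eq:tail}
\sum_{m\geq M/2}\rho^m(\dim R_m)^2=o(1).
\end{equation}

$(1)$ If $Z\neq C$, take $F\in R_d$ vanishing on $C$ but not on $Z$. Multiplication by $F^i$ embeds $G_{m-id,\sigma}$ into $G_{m,\sigma}$. By Lemma \ref{lem:divisible} and \eqref{eq:tail},
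$$
1\geq\sum_{m,\sigma}\frac{\eps c_me^{-\eps\sigma}}{\Sigma}\sum_{i\geq1}\dim W_{m-id,\sigma}=\eps\sum_f\pi_f\sum_{1\leq i\leq(M-\deg f)/d}\rho^{id}=\frac1{\beta d}-o(1),
$$
which is impossible.

$(2)$ Use $x_1,\ldots,x_j$ as local coordinates at each $z_p$, with a monomial order refining the weight $\lambda\cdot\alpha=\lambda_1\alpha_1+\cdots+\lambda_j\alpha_j$. Let $E_n\subseteq\nN^j$ be the set of values taken by the least of the $N$ exponents on the image of $R_n$ in $\nC[Z]$. Then $|E_n|\geq h_Z(n)/N$ by \eqref{eq:count}.

Every $\alpha\in E_n$ is the exponent of a single element of $R_n$ at all the points $z_p$. Indeed, consider the space of those elements whose exponents are all at least $\alpha$. The Taylor coefficient of index $\alpha$ at $z_p$ is a nonzero linear form on it for some $p$. For each $p$, this is a constructible condition on $\bz$, and the symmetric group permutes these conditions. As $\bz$ is very general in the irreducible variety $Z^N$, all of them hold, so a general element of the space works. Moreover, the $i$-th unit vector is the common exponent of $\prod_\zeta(x_i-\zeta)$, where $\zeta$ runs over the distinct values $x_i(z_p)$. Thus every element of $E_n+\{0,1\}^j$ is the common exponent of a polynomial of degree at most $l:=n+jN$.

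Put $s:=\lceil s_j\rceil$ and $\kappa:=(j!\lambda_1\cdots\lambda_j)^{1/j}$. We have $h_Z(n)\geq s\binom{n-s+j}{j}$ for $n\geq s$. This is clear for $j=r$, and otherwise follows by projecting $Z$ onto a hypersurface of degree $\deg Z\geq s$ in $\nA^{j+1}$. Given $\eta>0$, we can therefore fix $n$, independently of $Z$ and $\eps$, so that $|E_n|^{1/j}\geq(1-\eta)l/\kappa$.

Each $G_\sigma$ is free near the points $z_p$. Expand its elements in local frames, and order the terms lexicographically by $(\alpha,p,i)$, where $\alpha$ is the exponent and $i$ is the index in the frame. For fixed $(\sigma,p,i)$, let $Y_m$ be the set of $\alpha$ such that $(\alpha,p,i)$ is the least term of an element of $G_{m,\sigma}$, and put $y_m:=|Y_m|^{1/j}$. The numbers $y_m^j$ add up over $(p,i)$ to $\dim G_{m,\sigma}$. Since $Y_m+E_n+\{0,1\}^j\subseteq Y_{m+l}$, the Brunn--Minkowski inequality for unions of unit cubes gives $y_{m+l}\geq y_m+|E_n|^{1/j}$ when $y_m>0$. So $y_{m+l}^{j+1}\geq y_m^{j+1}+(j+1)|E_n|^{1/j}y_m^j$ for all $m$, and
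\begin{equation}\label{eq:BM}
(\rho^{-l}-1)\sum_{m\geq0}\rho^my_m^{j+1}\geq\frac{(j+1)(1-\eta)l}{\kappa}\sum_{m\geq0}\rho^my_m^j.
\end{equation}
Among subsets of the positive orthant of a given volume, a simplex $\{\lambda\cdot x\leq c\}$ minimizes the integral of $\lambda\cdot x$. Applying this to $Y_m+[0,1]^j$, we get
\begin{equation}\label{eq:simplex}
\sum_{\alpha\in Y_m}\lambda\cdot\alpha\geq\frac{j\kappa}{j+1}y_m^{j+1}-\tau y_m^j.
\end{equation}

Choose a basis $B_{m,\sigma}$ of $W_{m,\sigma}$ with distinct least terms, and let $b_f$ be the weight of the least term of $f$. Multiply \eqref{eq:BM} by $(1-\rho)e^{-\eps\sigma}/\Sigma$ and sum over $(\sigma,p,i)$. Using \eqref{eq:tail} and \eqref{eq:simplex}, we obtain
$$
\sum_{m,\sigma}\frac{\eps c_me^{-\eps\sigma}}{\Sigma}\sum_{f\in B_{m,\sigma}}b_f\geq\frac{(1-\eta)jl\eps}{\rho^{-l}-1}-o(1)=\frac{(1-\eta)j}{\beta}-o(1).
$$
Let $u_p$ be the monomial valuation in the functions $x_i-x_i(z_p)$ with weights $(\lambda_1,\ldots,\lambda_j,0,\ldots,0)$. Then $A(u_p)=\lambda_1+\cdots+\lambda_j$ and $u_p^v(f)\geq b_f$. For $i>j$, either $v(x_i-x_i(z_p))>0$ or $u_p^v(x_i-x_i(z_p))\geq\lambda_j\geq\lambda_i$, since the first $j$ coordinates generate the maximal ideal of $\sO_{Z,z_p}$. Lemma \ref{lem:absorb} thus gives a tuple as in the definition of the deficit. As $v$ is a place and $\eta$ is arbitrary, $(2)$ follows.
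\end{proof}

\begin{lemma}\label{lem:g}
For fixed $0<\beta\leq1/\lambda_2$, we have $g(\beta)\geq\log(d/\beta)+r-1-\beta t-o(1)$.
\end{lemma}

\begin{proof}
Take $\beta_1>\max\{r,1/\lambda_r\}$. A hypersurface of degree $n$ has log canonical threshold at least $1/n$, so $u(f)\leq A(u)\deg f$ for every valuation $u$. The mean of $\eps\deg f$ for the weights $e^{-\eps\beta_1\deg f}$ tends to $r/\beta_1<1$. For small $\eps$, Jensen's inequality then gives $A(u)+P(u,\beta_1)\geq P(0,\beta_1)$. Hence $g(\beta_1)=-r\log\beta_1+o(1)$.

Fix $k$ with $\lambda_1\geq1/\beta$ and $\tau>r/\beta+2r^2d$. Uniformly for $\beta\leq\gamma\leq\beta_1$, we have
$$
\deg\cW_\gamma\geq\sum_{i=1}^r\min\{\lambda_i,1/\gamma\}-o(1).
$$
This is obvious if $\deg\cW_\gamma>r/\beta$. Otherwise Proposition \ref{prop:cut} and Lemma \ref{lem:credit} $(2)$ give $\deg\cW_\gamma\geq j/\gamma+\lambda_{j+1}+\cdots+\lambda_r-o(1)$ for some $j$, because $\tau=\lambda_1+\cdots+\lambda_r$. Integrating and using Lemma \ref{lem:gibbs}, we find
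$$
g(\beta)\geq-\log\beta+\sum_{i=2}^r(\log\lambda_i+1-\beta\lambda_i)-o(1).
$$
It remains to recall that $\lambda_2\cdots\lambda_r=d$.
\end{proof}

\begin{proposition}\label{prop:jets}
Fix $\Gamma$ with $\lambda_1>\max\{d,\lambda_2\}$, and put $\ord_\Gamma:=\min_{y\in\Gamma}\ord_y$. For every $\gamma>0$,
$$
P(\ord_\Gamma,\gamma)\geq\log N-\gamma\tau-o(1).
$$
\end{proposition}

\begin{proof}
Fix $0<\beta<\min\{1/d,1/\lambda_2\}$, so that $Z(v)=C$ for small $\eps$. Put
$$
\Delta:=\deg\cW_\beta\quad\text{and}\quad\Theta:=r-1+\beta(\Delta-t).
$$
A filtration $\cF$ on $R_M$ induces the filtration
$$
b(f):=\max\{\cF(f')\mid f'\in R_M,\ v(f-f')>\sigma\}
$$
on $W_{M,\sigma}$. Choose the bases of the $W_{M,\sigma}$ adapted to $b$ and to the degree. A basis of $R_m$ adapted to $v$ and $\cF$ gives bases of the spaces $G_{m,\sigma}\cong W_{m,\sigma}$ on which $b\geq\cF$. For $\theta,\gamma\geq0$, this yields the first inequality below. The other two come from Jensen's inequality for $(\pi_f)$, the equality $\langle v\rangle=A(v)$, and Lemma \ref{lem:g}:
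\begin{equation}\label{eq:jensen}
\begin{aligned}
P(\theta\cF,\gamma)&\geq\log\Big(\eps^r\sum_{f\in B}e^{-\eps(\gamma\deg f+\theta b(f))}\Big)\\
&\geq g(\beta)+(\beta-\gamma)\Delta-\theta\langle b\rangle\\
&\geq\log(d/\beta)+\Theta-\gamma\Delta-\theta\langle b\rangle-o(1).
\end{aligned}
\end{equation}
Taking $\theta=0$ and $\gamma=\beta/2$, we see that $\Delta$ stays bounded as $\eps\to0$.

For the moment, let $k$ and $\Gamma$ be arbitrary subject to $\Delta<\tau$. Let $\bu$ consist of the monomial valuations at the points of $\Gamma$ with weights $(\lambda_1,1/\beta,\ldots,1/\beta)$, and take $\cF=\beta\bu$. Lemma \ref{lem:nadel} gives $\tau\leq\Delta+\lambda_1+(r-1-\langle b\rangle)/\beta$, that is,
\begin{equation}\label{eq:b}
\langle b\rangle\leq\Theta.
\end{equation}

First, we use this with an auxiliary $k$ so large that $\Delta<\tau$ for all small $\eps$. By \eqref{eq:count},
$$
P(\theta\cF,0)\leq\log\frac{N}{\theta^r\beta\lambda_1}+o(1)=\log(d/\beta)-r\log\theta+o(1).
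$$
With \eqref{eq:jensen} and \eqref{eq:b}, this gives $(1-\theta)\Theta\leq-r\log\theta+o(1)$ for each $0<\theta<1$. Letting $\theta\to1$, we get $\Theta\leq r+o(1)$. In other words, $\Delta\leq t+1/\beta+o(1)$, a statement that does not involve $k$.

Now return to the set $\Gamma$ in the proposition, and take $\beta$ slightly larger than $1/\lambda_1$. Then $\Delta<\tau$ for small $\eps$, and $\cF\geq\ord_\Gamma$. From \eqref{eq:jensen} with $\theta=1$ and \eqref{eq:b}, we obtain
$$
P(\ord_\Gamma,\gamma)\geq P(\cF,\gamma)\geq\log(d/\beta)-\gamma\tau-o(1).
$$
Letting $\beta\to1/\lambda_1$ completes the proof.
\end{proof}

\subsection{The Hilbert series of $\Gamma$}
Fix coordinates and an integer $k\gg0$ with $H^1(C,\sO_C(k))=0$ and $\lambda_1>\max\{d,t\}$. Take $\Gamma$ very general. The variety of pairs $(\Gamma,y)$ with $y\in\Gamma$ is irreducible. Hence each of the countably many constructible conditions on $(\Gamma,y)$ considered below holds either at all points of $\Gamma$ or at none.

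Since $H^1(C,L)\neq0$, the evaluation map $R_k\to\nC^\Gamma$ is not surjective. By the preceding remark, there is a linear form
$$
\ell(f)=\sum_{y\in\Gamma}\ell_yf(y)\quad\text{with $\ell(R_k)=0$ and $\ell_y\neq0$ for all $y$.}
$$

Give $\nN^r$ the graded lexicographic order. Let $\phi(\alpha)$ be the least degree of a polynomial having exponent $\alpha$ at every point of $\Gamma$, and let $f_\alpha$ be such a polynomial. By the same remark, any polynomial whose least exponent over $\Gamma$ is $\alpha$ has degree at least $\phi(\alpha)$. Taking products shows that $\phi$ is subadditive and that $\phi(\mathbf e_i)\leq N$ for the unit vectors $\mathbf e_i$. Taking partial derivatives shows that $\phi(\alpha+\mathbf e_i)\geq\phi(\alpha)+1$. Therefore $\psi(\alpha):=\lim_m\phi(m\alpha)/m$ extends to a monotone, Lipschitz, convex, homogeneous function on $\mathbf R_{\geq0}^r$, and
$$
|\alpha|\leq\psi(\alpha)\leq\phi(\alpha)\leq\psi(\alpha)+o(|\alpha|).
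$$
For $y\in\Gamma$, let $g_y\in R_N$ take the value $1$ at $y$ and vanish on the rest of $\Gamma$.

\begin{lemma}\label{lem:hilbert}
There are positive integers $\mu_1,\ldots,\mu_r$ with sum $\tau$ and product $N$ such that $\psi(\alpha)=\sum\mu_i\alpha_i$ and the Hilbert series of $\Gamma\subseteq\nP^r$ is $\prod_i(1-z^{\mu_i})/(1-z)^{r+1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, we have $e^{P(\ord_\Gamma,\gamma)}\leq N\eps^r\sum_\alpha e^{-\eps(|\alpha|+\gamma\psi(\alpha))}$. So Proposition \ref{prop:jets} gives $\int e^{-|x|-\gamma\psi(x)}dx\geq e^{-\gamma\tau}$, where the integral is over $\mathbf R_{\geq0}^r$ and $|x|=\sum x_i$. Both sides equal $1$ at $\gamma=0$. Differentiating there and using Jensen's inequality, we get
\begin{equation}\label{eq:psi}
\psi(\mathbf 1)\leq\int\psi(x)e^{-|x|}dx\leq\tau,\quad\text{where $\mathbf 1=(1,\ldots,1)$}.
\end{equation}

Let $I\subseteq R$ be the ideal of $\Gamma$. The degree of a residue class will mean the least degree of a representative. Let $b_1,\ldots,b_N$ be a degree-adapted basis of $R/I$, with degrees $a_1,\ldots,a_N$. The pairing $\ell(ff')$ on $R/I$ is nondegenerate, so some permutation $\iota$ has $\ell(b_ib_{\iota(i)})\neq0$ for all $i$. Then $a_i+a_{\iota(i)}\geq k+1$, and
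\begin{equation}\label{eq:mean}
\frac1N\sum_ia_i\geq\frac{k+1}{2}.
\end{equation}

Fix $\eta>0$ and $n\gg0$. Specialize $\Gamma$, $\ell$, the $g_y$, and the $f_\alpha$ with $|\alpha|\leq n$ to an algebraically closed field of characteristic $p>0$. We can do so while preserving the Hilbert function of $\Gamma$, the exponents of these $f_\alpha$, and the stated properties of $\ell$ and $g_y$. We keep the same notation. For arbitrary $\alpha\neq0$, put $m=\lceil|\alpha|/n\rceil$, and write $\alpha=m\alpha'+\alpha''$ with $|\alpha'|\leq n$ and $|\alpha''|\leq rm$. The product $F_\alpha:=f_{\alpha'}^m\prod_if_{\mathbf e_i}^{\alpha''_i}$ has exponent $\alpha$ at every point of $\Gamma$. Set $F_0:=1$. As $n$ is large,
\begin{equation}\label{eq:F}
\deg F_\alpha\leq\psi(\alpha)+\eta|\alpha|+O(1).
\end{equation}

Let $q$ be a power of $p$. We describe $R/I^{[q]}$ in two ways. On the one hand, its elements can be written uniquely as $\sum h_\alpha^qx^\alpha$ with $\alpha\in[0,q)^r$ and $h_\alpha\in R/I$. The degree of such an element is $\max_\alpha(q\deg h_\alpha+|\alpha|)$, whichever origin we choose. On the other hand, $R/I^{[q]}=\prod_y\sO_y/\mathfrak m_y^{[q]}$, so the classes $F_\alpha g_y$ with $\alpha\in[0,q)^r$ and $y\in\Gamma$ form a basis.

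Place the origin at a point $y\in\Gamma$. The classes of $F_{(q-1)\mathbf 1}g_y$ and $g_y^qx^{(q-1)\mathbf 1}$ both span the socle of the factor at $y$. The class of $g_y$ in $R/I$ has degree at least $k+1$ because $\ell(g_y)\neq0$. Hence
$$
\deg F_{(q-1)\mathbf 1}+N\geq q(k+1)+r(q-1).
$$
Letting $q\to\infty$ and then $\eta\to0$, we get $\psi(\mathbf 1)\geq\tau$. So equality holds throughout \eqref{eq:psi}, and $\psi$ coincides with a supporting linear function at $\mathbf 1$. That is, $\psi(\alpha)=\sum\mu_i\alpha_i$ for real numbers $\mu_i\geq1$ with sum $\tau$.

Let $U=(U_1,\ldots,U_r)$ be uniformly distributed on $[0,1]^r$, and let $a$ be an independent, uniformly chosen term of the list $a_1,\ldots,a_N$. By the first description of $R/I^{[q]}$, the distribution of the degrees on an adapted basis, divided by $q$, tends to that of $Y:=a+U_1+\cdots+U_r$. By the second description and \eqref{eq:F}, again letting $q\to\infty$ and then $\eta\to0$, we get
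$$
\Pr(Y\leq c)\geq\Pr(\psi(U)\leq c)\quad\text{for all $c$}.
$$
But $\psi(U)$ has mean $\tau/2$, while $Y$ has mean at least $\tau/2$ by \eqref{eq:mean}. The two distributions are therefore equal. Comparing the means of $z^Y$ and $z^{\psi(U)}$ for $0<z<1$, we find
$$
(1-z)^r\sum_{i=1}^Nz^{a_i}=\frac{N}{\mu_1\cdots\mu_r}\prod_{i=1}^r(1-z^{\mu_i}).
$$
Letting $z\to0$ gives $N=\mu_1\cdots\mu_r$. The $\mu_i$ are integers, since otherwise the smallest non-integral one would occur as an exponent on the right-hand side. Finally, the Hilbert series of $\Gamma$ is $\sum z^{a_i}/(1-z)$.
\end{proof}

We can now produce the equations of $C$.

\begin{proof}[Proof of Theorem \ref{thm:equality}]
For a complete intersection of the stated type, $\omega_C=\sO_C(t-r-1)$ attains the bound. Conversely, suppose that $L$ attains it. Take $\Gamma$ as in Lemma \ref{lem:hilbert}, and renumber the variables so that $\mu_1\geq\cdots\geq\mu_r$. We claim that
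\begin{equation}\label{eq:muflag}
\mu_1\cdots\mu_j\deg V\geq N\quad\text{for every irreducible $V\supseteq C$ of dimension $j$.}
\end{equation}
For $y\in\Gamma$, the exponents at $y$ of the elements of $I_V$ define a monomial ideal with the same Hilbert function as the tangent cone of $V$ at $y$. Its zero set has dimension $j$, so it contains no monomial in some set $J_y$ of $j$ variables. The polynomials $f_\alpha g_y$ with $y\in\Gamma$ and $\alpha\in\nN^{J_y}$ are linearly independent modulo $I_V$. Indeed, if $f_\alpha g_y$ is a term with least $\alpha$ in a nontrivial linear combination, then the combination has exponent $\alpha$ at $y$. Counting those of degree at most $m$, we get
$$
h_V(m)\geq\sum_{y\in\Gamma}\frac{m^j}{j!\prod_{i\in J_y}\mu_i}-o(m^j),
$$
which proves \eqref{eq:muflag}. For $V=C$, it gives $\mu_1\geq\lambda_1$, so $\mu_2+\cdots+\mu_r\leq t<\lambda_1$.

Starting from $V_r=\nP^r$, we construct integral complete intersections $V_j\supseteq C$ of type $(\mu_{j+1},\ldots,\mu_r)$. Suppose that $V_j$ is given and $j\geq2$. The Hilbert series of $\Gamma$ is that of $V_j$ multiplied by $\prod_{i\leq j}(1-z^{\mu_i})$. Hence some form of degree $\mu_j$ vanishes on $\Gamma$ but not on $V_j$. It vanishes on $C$ since $\mu_jd<N$. It cuts out on $V_j$ a complete intersection $V_{j-1}$ of degree $\mu_j\cdots\mu_r$. By \eqref{eq:muflag}, a reduced component containing $C$ already has at least this degree, so $V_{j-1}$ is integral. In the end, we get $V_1=C$. In particular, $\mu_1=\lambda_1$ and $\mu_2+\cdots+\mu_r=t$.

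To identify the type, put $w_j:=\log(\deg V_j/s_j)\geq0$. Then $w_1=w_r=0$ and $\lambda_j=\mu_je^{w_j-w_{j-1}}$, so
$$
0=\sum_{j=2}^r(\lambda_j-\mu_j)\geq\sum_{j=2}^r\mu_j(w_j-w_{j-1})=\sum_{j=2}^{r-1}(\mu_j-\mu_{j+1})w_j\geq0.
$$
Equality in the first inequality forces $w_j=w_{j-1}$, and thus $\mu_j=\lambda_j$, for all $j$. Finally, Serre duality gives a nonzero map $L\to\omega_C$. It is an isomorphism because the two line bundles have the same degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
For $n=1$, apply Theorems \ref{thm:bound} and \ref{thm:equality} to $L=\omega_X$. For $n\geq2$, let $X'$ be the section of $X$ by a general hypersurface of degree $m\gg0$. By B\'ezout's theorem, every hypersurface of degree less than $m$ containing $X'$ contains $X$. The same then holds for every variety of degree less than $m$. So $X'$ satisfies the hypothesis with the numbers $(md,s_n,\ldots,s_r)$. Since $K_{X'}\cdot H^{n-2}=m(K_X\cdot H^{n-1}+md)$, the inequality follows by induction. If equality holds, then $X'$ is a complete intersection of type $(m,s_n/s_{n+1},\ldots,s_{r-1}/s_r)$. Its equations of degree less than $m$ vanish on $X$ and define a complete intersection of dimension $n$ and degree $d$, which must be $X$. The converse is the adjunction formula.
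\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} H. Abban and Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem{AS} U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem{CCD1} L. Chiantini, C. Ciliberto, and V. Di Gennaro, \emph{The genus of curves in $\nP^4$ verifying certain flag conditions}, Manuscripta Math. \textbf{88} (1995), 119--134.

\bibitem{CCD2} L. Chiantini, C. Ciliberto, and V. Di Gennaro, \emph{On the genus of projective curves verifying certain flag conditions}, Boll. Un. Mat. Ital. B (7) \textbf{10} (1996), 701--732.

\bibitem{D} V. Di Gennaro, \emph{A remark on the genus of curves in $\nP^4$}, arXiv:1905.00950.

\bibitem{DF1} V. Di Gennaro and D. Franco, \emph{A speciality theorem for curves in $\nP^5$}, Geom. Dedicata \textbf{129} (2007), 89--99; arXiv:math/0507162.

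\bibitem{DF2} V. Di Gennaro and D. Franco, \emph{A speciality theorem for curves in $\nP^5$ contained in Noether--Lefschetz general fourfolds}, arXiv:1611.05631.

\bibitem{FO} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem{GP} L. Gruson and C. Peskine, \emph{Genre des courbes de l'espace projectif}, Lecture Notes in Math. \textbf{687}, Springer, 1978, 31--59.

\bibitem{Helmke} S. Helmke, \emph{On Fujita's conjecture}, Duke Math. J. \textbf{88} (1997), 201--216.

\bibitem{JM} M. Jonsson and M. Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem{JowMiller} S.-Y. Jow and E. Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. \textbf{15} (2008), 359--373.

\bibitem{positivity} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

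\bibitem{Muk} A. Mukhopadhyay, \emph{Frobenius--Poincar\'e function and Hilbert--Kunz multiplicity}, arXiv:2201.02717.

\bibitem{OpenAI} OpenAI, \emph{Fujita's freeness conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Takagi} S. Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

\bibitem{Trivedi} V. Trivedi, \emph{Hilbert--Kunz density function and Hilbert--Kunz multiplicity}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8403--8428.

\bibitem{XZ} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\end{thebibliography}

\end{document}
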